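\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\e{\epsilon}
\def\k{\kappa}
\def\kb{\bar\kappa}
\def\la{\lambda}
\DeclareMathOperator*{\Res}{Res}

\title{{\bf On AGT relation for $U(3)$ without special states}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The AGT relation expresses spherical $W_3$ conformal blocks through Nekrasov
functions when all external primaries but two have a null vector at level one.
Without this restriction each three-point vertex depends on infinitely many free
constants. We extend the relation to this general case. Nekrasov's denominators
stay intact, while the mass factor is replaced by a finite sum over colourings
of the same Young diagrams in three colours. We prove, at all levels and for
generic central charge, that these sums give all matrix elements of every $W_3$
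primary vertex between generic Verma modules. This yields explicit expansions of
the $4$-point block with four arbitrary primaries, of multi-point blocks in the
comb channel and of the toric $1$-point block.
\end{abstract}

\tableofcontents

\section{Introduction}

The AGT relation \cite{AGT} identifies Virasoro conformal blocks, up to an
elementary $U(1)$ factor, with Nekrasov's sums over Young diagrams \cite{Nek}.
For conformal theory it provides {\bf a closed formula for a series which
otherwise has to be found level by level}, by inverting larger and larger
Shapovalov matrices. Wyllard \cite{Wyl} proposed its counterpart for the $W_N$
algebras.

Already for $N=3$ this counterpart covers a small part of all blocks. The Ward
identities for a primary field $V$, placed between two highest-weight modules,
leave an infinite sequence of constants undetermined \cite{BW}:
\begin{equation}
t_k=\langle b|V(1)\,W_{-1}^k|a\rangle,\qquad k=0,1,2,\ldots
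\label{tk}
\end{equation}
Nekrasov functions have no room for these constants, nor even for both
components of the momentum of $V$. One therefore takes $V$ to be {\it special},
or semi-degenerate \cite{FL07}, i.e.\ to have a null vector at level one.
Mironov and Morozov \cite{MM} checked the $U(3)$ relation for the $4$-point
block with two special states at levels one and two, and proved it for
hypergeometric blocks. They also asked what should replace Nekrasov functions
when the states are not special.

The special case has since been settled at all levels. Fateev and Litvinov
\cite{FL11}, extending \cite{AFLT}, found a basis in which the matrix elements
of a special vertex are Nekrasov's bifundamental factors. This is the
fixed-point basis for the action of the $W$-algebra on the cohomology of
instanton moduli spaces \cite{SV,MO}. Further results on special vertices
include Ward identities \cite{KMZ,Neg}, the $q$-deformation \cite{Negq} and
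recursion relations \cite{Pog}.

Much less is known about other vertices. At $c=2$ they can be defined through
solutions of a three-point Fuchsian system \cite{GM,GIL}. For general $c$ there
are screened free-field integrals \cite{CPT}, and proposals for three-point
functions obtained as limits of topological string amplitudes \cite{MP,CPT2}.
Some fields with fusion multiplicity two have been treated directly by Ward
identities \cite{BEFS,BCES}. To our knowledge, no Nekrasov-type formula for the
general block has been found; see also the recent account in \cite{Hao}.

In this paper we answer the question of \cite{MM} for $W_3$.
{\bf Every primary vertex, with arbitrary momentum and arbitrary constants
(\ref{tk}), has matrix elements given by explicit finite sums over
three-colourings of Young diagrams.} The known $U(3)$ relation is the case in
which a single colouring survives.

Several ingredients are borrowed. The basis and its properties, stated in
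s.\ref{basis}, are taken from \cite{FL11,SV,MO}. The method of deriving Ward
identities from sums of residues comes from \cite{KMZ,Neg,BMZ}. The $U(1)$
factor is of Carlsson--Okounkov type \cite{CO}. Our ansatz was suggested by the
appearance of a full puncture in the collision of two simple ones \cite{AS,Gai},
and its two-colour part has the shape of a higher $A_1$ $qq$-character
\cite{qq,KP}. The new element is the third colour, which frees the momentum and
carries the infinite multiplicity. The proof does not use any gauge theory
duality.

We start in s.\ref{simple} with the definitions and the answer at level one.
In s.\ref{cft} we collect the facts needed from conformal theory. The all-level
relation is formulated in s.\ref{all} and proved in s.\ref{proof}.
Normalizations are compared with those of other papers in the Appendix.

\section{The simplest example: level one\label{simple}}

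\subsection{Vertices of the $W_3$ algebra}

We put
\begin{equation}
\e_1\e_2=-1,\qquad \e=\e_1+\e_2,\qquad c=2-24\e^2 .
\end{equation}
A momentum is a triple $a=(a_1,a_2,a_3)$ with zero sum, and $a_{ij}=a_i-a_j$.
The eigenvalues $\Delta_a,w_a$ of $L_0,W_0$ on the highest vector $|a\rangle$ of
the Verma module $M_a$ are read off from
\begin{equation}
P_a(x)=\prod_{i=1}^3(x-a_i)=x^3-(\Delta_a+\e^2)\,x-2w_a .
\label{P}
\end{equation}
We use explicitly only the linear commutation relations,
\begin{equation}
[L_k,L_n]=(k-n)L_{k+n}+\frac{c}{12}(k^3-k)\delta_{k+n,0},\qquad
[L_k,W_n]=(2k-n)W_{k+n}.
\label{comm}
\end{equation}
Unless stated otherwise, $\e_1$ and the momenta $a,b$ are generic. In
particular, $\e_1/\e_2\notin\mathbb Q$, and for $i\ne j$ the differences
$a_{ij}$, $b_{ij}$ lie outside the lattice $\mathbb Z\e_1+\mathbb Z\e_2$.

Let $V$ be a primary field of {\it arbitrary} momentum $p$, inserted at $z=1$,
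and write $\Delta=\Delta_p$, $w=w_p$. Its operator product expansions give
\begin{equation}
[L_n,V]=(L_{-1}V)+(n+1)\Delta V,\qquad
[W_n,V]=(W_{-2}V)+(n+2)(W_{-1}V)+\tfrac12(n+1)(n+2)\,wV .
\end{equation}
The descendant fields drop out of finite differences in $n$. With the notation
$\delta X_n=X_{n-1}-2X_n+X_{n+1}$,
\begin{equation}
\boxed{\ [L_{n+1}-L_n,V]=\Delta V,\qquad [\delta W_n,V]=wV,\qquad n\in\mathbb Z\ }
\label{ward}
\end{equation}
By a {\it vertex} we mean any bilinear collection of matrix elements
$\langle v'|V|v\rangle$, $v\in M_a$, $v'\in M_b$, which satisfies (\ref{ward}).

Choose any ordering of the components of $p$ and set
\begin{equation}
m=-p_3,\qquad \k=\e-m,\qquad \kb=\e+m,\qquad
\rho_k=-(p_{13}-\e-k\e_1)(p_{23}-\e-k\e_1).
\label{par}
\end{equation}
Since $P_p(p_3)=0$, $p_{13}+p_{23}=3m$ and $p_{13}p_{23}=P_p'(p_3)$, one has
\begin{equation}
2w=m(\Delta+\e^2-m^2),\qquad
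\rho_k=\Delta+3m\k-k\e_1(3\k-\e+k\e_1).
\label{par2}
\end{equation}
The momentum is special if it can be ordered so that $\rho_0=0$.

\subsection{Young diagrams and Nekrasov's denominators}

Let $\la=(\la_1,\la_2,\la_3)$ be a triple of Young diagrams with $|\la|$ boxes in
total. Each box $s$ has a {\it content} $\phi_s$. The lower left corner of
$\la_i$ has content $a_i$, a step to the right adds $\e_1$, and a step up adds
$\e_2$. Nekrasov's denominator is
\begin{equation}
N_\la=(-1)^{|\la|}\prod_{i,j=1}^3\prod_{s\in\la_i}{\cal E}_{ij}(s)\big(\e-{\cal E}_{ij}(s)\big),
\qquad
{\cal E}_{ij}(s)=a_{ij}+\e_1\big({\rm arm}_{\la_i}(s)+1\big)-\e_2\,{\rm leg}_{\la_j}(s),
\label{N}
\end{equation}
where arms are measured along rows and legs along columns. We also need
\begin{equation}
g(x)=1+\frac{\e_1}{x},\qquad
S(x)=\frac{(x+\e_1)(x+\e_2)}{x(x+\e)}=1-\frac1{x(x+\e)},
\end{equation}
which satisfy
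\begin{equation}
S(x)=S(-x-\e)=g(x)\,g(-x-\e).
\label{Sg}
\end{equation}
The shape of $\la$ is encoded in the telescoping product
\begin{equation}
Y_\la(x)=P_a(x)\prod_{s\in\la}S(\phi_s-x)
=\frac{\prod_{s\ \rm addable}(x-\phi_s)}{\prod_{t\ \rm removable}(x-\phi_t-\e)} .
\label{Y}
\end{equation}
From $S(\phi-x)=1-x^{-2}-(2\phi+\e)x^{-3}+\ldots$ one gets
\begin{equation}
Y_\la(x)=x^3-H_\la x-2D_\la+O(x^{-1}),\qquad
H_\la=\Delta_a+\e^2+|\la|,\qquad
D_\la=w_a+\sum_{s\in\la}\Big(\phi_s+\frac\e2\Big).
\label{Yas}
\end{equation}

\subsection{The numerator at level one}

For a special vertex, a single box of content $a_i$ contributes the product of
three mass factors $P_b(a_i+\k)$ to the Nekrasov function. For a general vertex
the result of s.\ref{all} replaces it by
\begin{equation}
F_{\Box_i}=\gamma_0\Big(P_b(a_i+\k)+\rho_0\,a_i\Big)+\gamma_1 .
\label{lev1}
\end{equation}
Here $\rho_0$ measures the deviation from a special momentum, and the free
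constants $\gamma_0,\gamma_1$ are equivalent to $t_0,t_1$. As shown in
s.\ref{compl},
\begin{equation}
t_0=\gamma_0,\qquad
2t_1=\gamma_1+\gamma_0\left\{\k^3-\k\e^2-\frac{\e\Delta}2
+\Big(\k-\frac\e2\Big)(\Delta_a-\Delta_b)+2(w_a-w_b)\right\}.
\label{t1}
\end{equation}
As a check, take the special momentum $p=(\k,\,\e-2\k,\,\k-\e)$, for which
$\Delta=3\k(\k-\e)$ and $3w/2\Delta=(\e-2\k)/4$. At $\gamma_0=1$, $\gamma_1=0$,
eq.(\ref{t1}) becomes
\begin{equation}
t_1=w_a+w-w_b-\frac{3w}{2\Delta}(\Delta_a+\Delta-\Delta_b),
\end{equation}
which is the value obtained from the null vector in \cite{MM}.

At higher levels the general numerator is not a product of the factors
(\ref{lev1}) over boxes. It must also acquire one new constant $\gamma_k$ at
each level.

\section{Input from conformal theory\label{cft}}

\subsection{Free parameters of a vertex\label{free}}

We need the following form of a well-known fact \cite{BW}: {\bf a matrix element
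of total level $n$ is a linear combination of $t_0,\ldots,t_n$}, with
coefficients polynomial in the three pairs of weights. Here the total level is
the sum of the levels of the bra and the ket.

Indeed, summation of (\ref{ward}) gives
\begin{equation}
[L_n,V]=[L_0,V]+n\Delta V,\qquad
[W_n,V]=(n+1)[W_0,V]-n[W_{-1},V]+\tfrac12n(n+1)\,wV .
\label{ward2}
\end{equation}
Use these formulas to carry a positive mode from the bra through $V$. Each
resulting term has a bra of lower level, and the total level does not grow. It
is therefore enough to consider $\langle b|V|v\rangle$, where $v$ is an ordered
monomial with all the operators $W_{-1}$ on the right. Unless
$v=W_{-1}^k|a\rangle$, it begins with $L_{-j}$, $j\ge1$, or with $W_{-j}$,
$j\ge2$. This mode annihilates $\langle b|$, and (\ref{ward2}) reduces the matrix
element to those of lower level.

\subsection{The $U(1)$ extension and its orthogonal basis\label{basis}}

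Add a current which commutes with $W_3$, with $[J_k,J_n]=3k\delta_{k+n,0}$ and
$J_0=0$. Let ${\cal H}_a$ be the tensor product of its Fock space with $M_a$.
The Shapovalov form on ${\cal H}_a$ is defined by $X_n^T=X_{-n}$ for $X=J,L,W$.
Introduce
\begin{equation}
{\cal L}_n=L_n+\frac16:\!J^2\!:_n,\qquad
{\cal W}_n=W_n+\frac13\sum_kJ_kL_{n-k}+\frac1{54}:\!J^3\!:_n,
\end{equation}
\begin{equation}
H={\cal L}_0+\e^2,\qquad D={\cal W}_0+\frac\e2\sum_{n>0}nJ_{-n}J_n .
\label{D}
\end{equation}
The following theorem \cite{FL11,SV,MO} is the one external result on which our
proof rests. {\bf For generic $\e_1$ and $a$, the space ${\cal H}_a$ has an
orthogonal basis $|\la\rangle$, in which $|\emptyset\rangle$ is the highest
vector and}
\begin{equation}
\langle\la|\la\rangle=N_\la,\qquad H|\la\rangle=H_\la|\la\rangle,\qquad
D|\la\rangle=D_\la|\la\rangle,
\end{equation}
\begin{equation}
J_{-1}|\la\rangle=\sum_{s\ \rm addable}\ \Res_{x=\phi_s}\frac1{Y_\la(x)}\ |\la+s\rangle,
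\qquad
J_{1}|\la\rangle=-\sum_{t\ \rm removable}\ \Res_{x=\phi_t+\e}Y_\la(x)\ |\la-t\rangle .
\label{pieri}
\end{equation}
The same formulas for an orthonormal basis can be found in \cite{KMZ,BMZ}. Note
that this statement involves no vertex operators.

For a polynomial $f(x)$, let $E[f]$ act as $J_{-1}$ in (\ref{pieri}), with the
extra weight $f(\phi_s)$, and let $\bar E[f]=E[f]^T$. The operators
$E_k=E[(x+\e/2)^k]$ obey $E_{k+1}=[D,E_k]$. From
$[{\cal L}_k,J_n]=-nJ_{k+n}$ and $[{\cal L}_{-1},{\cal W}_0]=-2{\cal W}_{-1}$ one
finds
\begin{equation}
E_0=J_{-1},\qquad E_1={\cal L}_{-1}+\frac{3\e}2J_{-1},\qquad
E_2=2{\cal W}_{-1}+\frac{3\e}2E_1+\frac\e2\sum_{n>0}(2n+1)J_{-n-1}J_n .
\label{E}
\end{equation}

\section{AGT relation at all levels\label{all}}

\subsection{Coloured Young diagrams}

Fix an arbitrary sequence $\gamma=(\gamma_0,\gamma_1,\ldots)$ and define
\begin{equation}
C_k(y_1,\ldots,y_k)=\sum_{j=0}^k\gamma_j\ \rho_j\rho_{j+1}\cdots\rho_{k-1}\
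e_{k-j}(y_1,\ldots,y_k),
\label{C}
\end{equation}
where $e_j$ are the elementary symmetric polynomials and an empty product equals
one. These polynomials have degree at most one in each variable, and
\begin{equation}
\frac{\partial C_{k+1}}{\partial y_{k+1}}=\rho_k\,C_k .
\label{dC}
\end{equation}
Suppose a finite set of numbers is painted in colours $1,2,3$, i.e.\ split into
subsets $X_1,X_2,X_3$. We give this colouring the weight
\begin{equation}
\boxed{\
{\rm wt}=C_{|X_2|}(X_2)\prod_{x\in X_1}P_a(x)\prod_{z\in X_3}P_b(z+\k)
\prod_{\substack{x\in X_1\\ y\in X_2}}g(y-x)
\prod_{\substack{y\in X_2\\ z\in X_3}}g(z-y)
\prod_{\substack{x\in X_1\\ z\in X_3}}S(z-x)\ }
\label{wt}
\end{equation}

Let $\la$ and $\mu$ label basis vectors of ${\cal H}_a$ and ${\cal H}_b$. We
regard $\Lambda=(\la,\mu)$ as a collection of six diagrams and attach to its
boxes the numbers
\begin{equation}
x_s=\phi_s\quad(s\in\la),\qquad\qquad x_s=\phi_s+m\quad(s\in\mu).
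\end{equation}
We assume that $a_i-b_j-m\notin\mathbb Z\e_1+\mathbb Z\e_2$, which for any given
$p$ is true for generic $a,b$. A colouring of the boxes of $\Lambda$ is
{\it admissible} if
\begin{itemize}
\item[(i)] the colours do not decrease from left to right along any row;
\item[(ii)] no box of colour $1$ lies immediately above a box of colour $3$.
\end{itemize}
The function which replaces Nekrasov's numerator is
\begin{equation}
\boxed{\ F_{\la,\mu}=\sum_{\text{admissible colourings of }(\la,\mu)}{\rm wt}\ }
\label{F}
\end{equation}
Every term here is finite. Indeed, the numbers $x_s$ are distinct, so the only
possible singular factor is $S(-\e)$. It needs a box of colour $3$ whose upper
right diagonal neighbour has colour $1$, and (i) together with (ii) forbids
this.

\subsection{The main statement\label{main}}

Define an operator $\Phi$ by $\langle\mu|\Phi|\la\rangle=F_{\la,\mu}$.
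{\bf For any momentum $p$ and any sequence $\gamma$ it factorizes as
\begin{equation}
\boxed{\boxed{\ \Phi=\exp\Big(\kb\sum_{n>0}\frac{J_{-n}}n\Big)
\exp\Big(\k\sum_{n>0}\frac{J_{n}}n\Big)\otimes V_\gamma\ }}
\label{thm}
\end{equation}
where $V_\gamma$ is a $W_3$ vertex of momentum $p$. Conversely, every vertex of
momentum $p$ equals $V_\gamma$ for exactly one $\gamma$.} The relation between
$\gamma$ and the constants (\ref{tk}) is linear and triangular: $t_k$ depends
only on $\gamma_0,\ldots,\gamma_k$.

\subsection{Conformal blocks\label{blocks}}

Take two vertices acting on the same module $M_a$, with data $(b,p,\gamma)$ and
$(b',p',\gamma')$. They define the covectors $\Gamma=\langle b|V$ and
$\Gamma'=\langle b'|V'$. The $4$-point block is
${\cal B}(x)=\sum_nx^n\,\Gamma\,Q_n^{-1}\,\Gamma'^{\,T}$, where $Q_n$ is the
Shapovalov matrix of $M_a$ at level $n$.

Now form the same pairing of $\langle\emptyset|\Phi$ and
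$\langle\emptyset|\Phi'$ in ${\cal H}_a$. By (\ref{thm}) it equals ${\cal B}(x)$
times the Heisenberg factor $\exp\big(3\k\k'\sum_n x^n/n\big)$. Evaluating it in
the orthogonal basis instead, one obtains
\begin{equation}
\boxed{\ {\cal B}(x)=(1-x)^{3\k\k'}\sum_\la x^{|\la|}\,
\frac{F_{\la,\emptyset}\,F'_{\la,\emptyset}}{N_\la}\ }
\label{4pt}
\end{equation}
Here {\bf all four external momenta are arbitrary}, and only $\e_1$ and the
internal momentum have to be generic, see s.\ref{compl}.

In the same way, let vertices with functions $F^{(1)},\ldots,F^{(r)}$ stand at
$z_1,\ldots,z_r$, between highest vectors at $\infty$ and $0$. With its leading
powers removed, the comb-channel block is
\begin{equation}
\prod_{i<j}\Big(1-\frac{z_j}{z_i}\Big)^{3\k_i\kb_j}
\sum_{\la^1,\ldots,\la^{r-1}}\ \prod_{l=1}^{r-1}
\frac{(z_{l+1}/z_l)^{|\la^l|}}{N_{\la^l}}\ \prod_{l=1}^rF^{(l)}_{\la^l,\la^{l-1}},
\qquad \la^0=\la^r=\emptyset .
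\label{comb}
\end{equation}
For $b=a$ and generic $m$, the trace of (\ref{thm}) gives the toric block,
\begin{equation}
{\rm Tr}_{M_a}\,q^{L_0-\Delta_a}V_\gamma=
\prod_{n>0}(1-q^n)^{1+3\k\kb}\ \sum_\la q^{|\la|}\,\frac{F_{\la,\la}}{N_\la}.
\label{torus}
\end{equation}
All these are identities of formal power series.

\subsection{Two particular cases}

Let $\rho_0=0$ and $\gamma=(1,0,0,\ldots)$. Then $C_k=0$ for $k>0$, so colour $2$
is absent. For $\mu=\emptyset$ a corner box cannot have colour $1$, because
$P_a(a_i)=0$. Rules (i) and (ii) then force all boxes to have colour $3$:
\begin{equation}
F_{\la,\emptyset}=\prod_{s\in\la}\prod_{f=1}^3(\phi_s+\k-b_f).
\end{equation}
If both vertices are of this kind, (\ref{4pt}) is the usual $U(3)$ relation with
the six masses $\k-b_f$ and $\k'-b'_f$.

For general $p$ there is a distinguished one-parameter family of vertices:
\begin{equation}
\gamma_j=\rho_0\cdots\rho_{j-1}\,u^j\qquad\Longrightarrow\qquad
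C_k=\rho_0\cdots\rho_{k-1}\prod_{j=1}^k(y_j+u).
\label{u}
\end{equation}
For this family {\bf each term of (\ref{F}) is a ratio of products of linear
functions} of the momenta, $\e_{1,2}$ and $u$. If no $\rho_j$ vanishes, every
vertex is a combination, finite at each level, of its Taylor coefficients in $u$.

For example, let $\la$ be a single row of length $n$ with corner $a_i$. Its first
$k$ boxes have colour $2$ and the rest have colour $3$. The product of the
factors $g$ telescopes to a binomial coefficient:
\begin{equation}
F_{\la,\emptyset}=\sum_{k=0}^n\binom nk\prod_{j=0}^{k-1}\rho_j\,(a_i+j\e_1+u)
\prod_{j=k}^{n-1}P_b(a_i+j\e_1+\k).
\end{equation}
This is Nekrasov's numerator multiplied by a terminating ${}_4F_3$ series at
unit argument.

\section{Complete proof of the relation\label{proof}}

Let $F_\Lambda(y_1,\ldots,y_r)$ denote the sum of the weights (\ref{wt}) in which
the boxes of $\Lambda$ are coloured admissibly and the additional variables $y_l$
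are coloured in all possible ways. It is a symmetric rational function of
${\bf y}=(y_1,\ldots,y_r)$, and for $r=0$ it equals $F_\Lambda=F_{\la,\mu}$. We
first find the behaviour of $F_\Lambda(x)$ at infinity, at the addable boxes and
at its poles. The residue theorem then turns this information into Ward
identities.

\subsection{Behaviour at infinity}

Fix a colouring of $\Lambda$ with $|X_2|=k$, and let $\Sigma$ be the sum of the
elements of $X_2$. Adding a large variable $x$ of colour $3$ or of colour $1$
multiplies the weight by, respectively,
\begin{align}
P_b(x+\k)&\left(1+\frac{k\e_1}x+
\frac{\e_1\Sigma+\frac12k(k-1)\e_1^2-|X_1|}{x^2}+O(x^{-3})\right),\nonumber\\
P_a(x)&\left(1-\frac{k\e_1}x+
\frac{-\e_1\Sigma+\frac12k(k-1)\e_1^2-|X_3|}{x^2}+O(x^{-3})\right).
\end{align}
By (\ref{dC}), colour $2$ gives $\rho_kx$ times the old weight, up to $O(1)$. In
the sum of the three factors the coefficients of $x^3$ and $x^2$ are $2$ and
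$3\k$. The coefficient of $x$ is
\begin{equation}
3\k^2-H_\la-H_\mu+\Big\{k+3\k\e_1k+\e_1^2k(k-1)+\rho_k\Big\}.
\end{equation}
By (\ref{par2}) and $\e_1\e_2=-1$, the expression in braces equals
$\Delta+3m\k$ for every $k$. This is the reason for the choice of $\rho_k$.
Thus the growing terms do not depend on the colouring, and
\begin{equation}
F_\Lambda(x)=\Big(2x^3+3\k x^2+(\Delta+3\e\k-H_\la-H_\mu)\,x\Big)F_\Lambda
+G_\Lambda+O(x^{-1})
\label{as}
\end{equation}
with some constant $G_\Lambda$. Shifting the argument, one sees that
$F_\Lambda(x+m)$ has the same form, with $\k$ replaced by $\kb$ and $G_\Lambda$
replaced by
\begin{equation}
\bar G_\Lambda=G_\Lambda+m\big(\Delta+3\e^2-m^2-H_\la-H_\mu\big)F_\Lambda .
\label{Gbar}
\end{equation}

\subsection{Adding a box}

If the box $s$ is addable to $\Lambda$, then $F_\Lambda({\bf y},x)$ is regular at
$x=x_s$ for generic ${\bf y}$, and
\begin{equation}
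F_\Lambda({\bf y},x_s)=F_{\Lambda+s}({\bf y}).
\label{add}
\end{equation}
This holds term by term. A singular factor appears only if $x$ has colour $1$ and
the lower left diagonal neighbour $t$ of $s$ has colour $3$. It is then a simple
pole. By (i), the right neighbour of $t$ has colour $3$; it lies below $s$ and
contributes the zero $S(-\e_2)$. By (ii), the upper neighbour of $t$ has colour
$2$ or $3$; it lies to the left of $s$ and contributes the zero $g(-\e_1)$ or
$S(-\e_1)$. So such a term vanishes at $x=x_s$.

All other terms are regular. Those which violate (i) or (ii) at the box $s$
contain one of the same vanishing factors. Only admissible colourings of
$\Lambda+s$ remain, which proves (\ref{add}).

\subsection{Poles}

Put $Y_\Lambda(x)=Y_\la(x)Y_\mu(x-m)$. We claim that $F_\Lambda({\bf y})$ has at
most simple poles, that they lie on the hyperplanes $y_i-y_j=\e$ and
$y_i=x_t+\e$ with $t$ removable from $\Lambda$, and that
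\begin{align}
\Res_{x=z+\e}F_\Lambda({\bf y},z,x)&=-\frac1\e\,Y_\Lambda(z+\e)\
\prod_lS(z-y_l)\ F_\Lambda({\bf y}),
\label{ra}\\
\Res_{x=x_t+\e}F_\Lambda({\bf y},x)&=\Big(\Res_{x=x_t+\e}Y_\Lambda(x)\Big)
\prod_lS(x_t-y_l)\ F_{\Lambda-t}({\bf y}).
\label{rb}
\end{align}
The proof is by induction on the number of boxes.

\subsubsection{Empty diagrams}

A symmetric function cannot have a simple pole at $y_i=y_j$, so these poles
cancel. The pole at $x=z+\e$ comes from the terms in which $z$ has colour $3$ and
$x$ has colour $1$. The residue of $S(z-x)$ is $-1/\e$, and
$P_a(z+\e)P_b(z+\k)=Y_\emptyset(z+\e)$. Any other variable $y$ interacts with this
pair through
\begin{equation}
S(z-y),\qquad g(z-y)\,g(y-z-\e),\qquad S(y-z-\e),
\end{equation}
if its colour is $1$, $2$, $3$ respectively. By (\ref{Sg}) these three factors
coincide. They come out of the sum, which gives (\ref{ra}).

\subsubsection{The step from $\Lambda$ to $\Lambda+s$}

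By (\ref{add}) we have to put one of the variables equal to $x_s$.
Eq.(\ref{ra}) is preserved, because
$Y_\Lambda(z+\e)S(z-x_s)=Y_{\Lambda+s}(z+\e)$. In each remaining variable $x$,
poles at fixed positions can occur at $x_s+\e$, at $x_s-\e$, and at $x_t+\e$ with
$t$ removable from $\Lambda$. These points are distinct, since an addable box
cannot lie two diagonal steps above a removable one. Hence the poles are at most
simple, and their residues are specializations of (\ref{ra}) and (\ref{rb}).
There are four cases.

\begin{itemize}
\item At $x=x_s+\e$, eq.(\ref{ra}) with $z=x_s$ gives (\ref{rb}) for the removable
box $s$ of $\Lambda+s$. Indeed, the residue of $Y_{\Lambda+s}$ at this point is
$-Y_\Lambda(x_s+\e)/\e$.

\item At $x=x_s-\e$, eq.(\ref{ra}) makes the residue proportional to
$Y_\Lambda(x_s)$. This is zero by (\ref{Y}).

\item At $x=x_t+\e$ with $t$ not adjacent to $s$, the box $t$ stays removable and
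$s$ is addable to $\Lambda-t$. The extra factor $S(x_t-x_s)=S(x_s-x_t-\e)$ turns
$Y_\Lambda$ into $Y_{\Lambda+s}$ in (\ref{rb}), and (\ref{add}) turns
$F_{\Lambda-t}$ into $F_{\Lambda+s-t}$.

\item At $x=x_t+\e$ with $t$ adjacent to $s$, the box $t$ is no longer removable,
and the extra factor $S(x_t-x_s)$ vanishes. The other factor
$F_{\Lambda-t}({\bf y},x_s)$ is finite. Otherwise, by the induction hypothesis,
the lower left diagonal neighbour of $s$ would be removable from $\Lambda-t$. But
its right and upper neighbours both belong to $\Lambda$, and only one of them is
$t$. So this pole disappears.
\end{itemize}
This proves the claim.

\subsection{Ward identities}

Consider $x^kF_\Lambda(x)/Y_\la(x)$ for $k=0,1,2$. The poles of $F_\Lambda(x)$
associated with removable boxes of $\la$ are cancelled by zeroes of $1/Y_\la$.
By (\ref{add}) and (\ref{pieri}), the residues at the addable boxes of $\la$ sum
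to $\langle\mu|\Phi E[x^k]|\la\rangle$. The remaining poles lie at
$x=\phi_t+\kb$, with $t$ removable from $\mu$. By (\ref{rb}) and (\ref{pieri}),
their residues sum to $-\langle\mu|E[(x+\kb)^k]\Phi|\la\rangle$.

The sum of all residues is the coefficient of $1/x$ at infinity, which is given
by (\ref{Yas}) and (\ref{as}). If $G$ denotes the operator with matrix elements
$G_\Lambda$, then
\begin{equation}
\Phi E[x^k]-E[(x+\kb)^k]\Phi=
\begin{cases}
3\k\Phi, & k=0,\\
(\Delta+3\e\k)\Phi-[H,\Phi], & k=1,\\
G+\Phi\,(3\k H+4D), & k=2.
\end{cases}
\label{W1}
\end{equation}
The same argument for $x^kF_\Lambda(x+m)/Y_\mu(x)$ gives
\begin{equation}
\bar E[x^k]\Phi-\Phi\bar E[(x+\k)^k]=
\begin{cases}
3\kb\Phi, & k=0,\\
(\Delta+3\e\kb)\Phi+[H,\Phi], & k=1,\\
\bar G+(3\kb H+4D)\,\Phi, & k=2.
\end{cases}
\label{W2}
\end{equation}
After substitution of (\ref{E}), the cases $k=0$ and $k=1$ read
\begin{equation}
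[J_{-1},\Phi]=-3\k\Phi,\qquad [J_1,\Phi]=3\kb\Phi,
\label{J1}
\end{equation}
\begin{equation}
[{\cal L}_0-{\cal L}_{-1},\Phi]=\Delta\Phi+\kb J_{-1}\Phi,\qquad
[{\cal L}_1-{\cal L}_{0},\Phi]=\Delta\Phi+\k\,\Phi J_{1}.
\label{L1}
\end{equation}
For $k=2$ we subtract (\ref{W1}) from (\ref{W2}). The unknown operator $G$ drops
out by (\ref{Gbar}), and
\begin{equation}
Z\Phi-\Phi Z'=m(\Delta+3\e^2-m^2)\,\Phi,
\label{ZZ}
\end{equation}
where
\begin{equation}
Z=\bar E[x^2]+E[(x+\kb)^2]-4D-(2\kb+\e)H,\qquad
Z'=E[x^2]+\bar E[(x+\k)^2]-4D-(2\k+\e)H .
\end{equation}
It remains to show that the five identities (\ref{J1})--(\ref{ZZ}) imply
(\ref{thm}) and all of (\ref{ward}).

\subsection{The $U(1)$ factor}

Suppose that $[J_n,\Phi]=3\kb\Phi$ for some $n\ge1$, and commute the second
identity (\ref{L1}) with $J_n$. Since
$[J_n,{\cal L}_1-{\cal L}_0]=n(J_{n+1}-J_n)$, the Jacobi identity gives
$[J_{n+1}-J_n,\Phi]=0$. The first identity (\ref{L1}) does the same for negative
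modes. Therefore
\begin{equation}
[J_n,\Phi]=3\kb\Phi,\qquad [J_{-n},\Phi]=-3\k\Phi,\qquad n>0 .
\end{equation}
These relations determine $\Phi$ from its matrix elements between Heisenberg
vacua, which we denote by $V=V_\gamma$. The product of exponentials in
(\ref{thm}) obeys the same relations. This proves the factorization (\ref{thm}).

\subsection{Virasoro and $W$ constraints}

We now bring the identities to normal order in $J$. For an operator standing to
the left of $\Phi$, this shifts $J_n\to J_n+3\kb$, $n>0$. For an operator
standing to the right, it shifts $J_{-n}\to J_{-n}+3\k$. After that the
exponentials can be divided out, and the coefficients of all monomials in $J$ can
be compared separately.

Call a term {\it mixed} if it is a normally ordered monomial in $J$ alone which
contains both positive and negative modes. Mixed terms do not contribute to the
coefficient of $1$. Those which occur below have total mode number $0$ or
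$\pm1$, so they add only a finite multiple of $V$ to the coefficient of each
$J_n$. Since $J_0=0$, all terms of $:\!J^2\!:_n$ and $:\!J^3\!:_n$ with
$n=0,\pm1$ are mixed.

The coefficient of $1$ in (\ref{L1}) is therefore
\begin{equation}
[L_0-L_{-1},V]=[L_1-L_0,V]=\Delta V .
\label{sl2}
\end{equation}
Next, by (\ref{D}) and (\ref{E}), up to mixed terms
\begin{align}
Z&=\Omega+2\kb\,(L_{-1}-L_0)+\e^2(J_1-2\kb-\e)+{\rm const}\cdot J_{-1},\nonumber\\
Z'&=\Omega+2\k\,(L_{1}-L_0)+\e^2(J_{-1}-2\k-\e)+{\rm const}\cdot J_{1},
\label{Zmod}\\
\Omega&=2\,\delta W_0+\frac\e2\,\delta L_0+\frac23\sum_{n\ne0}J_n\,\delta L_{-n}.
\nonumber
\end{align}

The coefficient of $J_{-n}$ in (\ref{ZZ}) shows that $[\delta L_n,V]$ is a
multiple of $V$ for every $n\ne0$. Together with (\ref{sl2}), this means that $V$
is an eigenvector for the commutator with each $l_k=L_{k+1}-L_k$. Hence $V$
commutes with
\begin{equation}
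[l_j,l_k]=(j-k)\,\delta L_{j+k+1}+{\rm const},
\end{equation}
and thus with every $\delta L_n$. So all the eigenvalues are equal, and by
(\ref{sl2}) they equal $\Delta$. This is the first half of (\ref{ward}).

Now take the coefficient of $1$ in (\ref{ZZ}). The shifts of $J$ in $\Omega$
produce telescoping sums, which are finite in every matrix element:
\begin{equation}
2\kb\sum_{n>0}\delta L_{-n}=2\kb\,(L_0-L_{-1})\quad\text{on the left},\qquad
2\k\sum_{n>0}\delta L_{n}=2\k\,(L_0-L_{1})\quad\text{on the right}.
\end{equation}
They cancel the second terms in (\ref{Zmod}). Since $[\delta L_0,V]=0$, what
remains is
\begin{equation}
2[\delta W_0,V]+\e^2(\kb-\k)V=m(\Delta+3\e^2-m^2)V .
\end{equation}
With $\kb-\k=2m$ and (\ref{par2}), this is $[\delta W_0,V]=wV$. Finally,
(\ref{comm}) gives
\begin{equation}
[l_k,\delta W_0]=(2k+1)\,(\delta W_{k+1}-\delta W_k).
\end{equation}
The left hand side commutes with $V$, because $V$ is an eigenvector for both
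entries. As $2k+1\neq0$, we get $[\delta W_n,V]=wV$ for all $n$. Thus $V_\gamma$
is a vertex.

\subsection{Completeness\label{compl}}

A matrix element $F_{\la,\mu}$ of total level $n$ is linear in
$\gamma_0,\ldots,\gamma_n$, so the map $\gamma\mapsto t$ is triangular. To examine
its diagonal, take $\gamma_k=1$ and all other $\gamma_j=0$. Then $C_j=0$ for $j<k$
and $C_k=1$. Hence $F_{\la,\mu}=0$ at total levels below $k$, and $F_{\la,\mu}=1$
at total level $k$. In particular, $t_0=\ldots=t_{k-1}=0$.

If $t_k$ vanished as well, then by s.\ref{free} the vertex $V_\gamma$ would vanish
up to total level $k$. By (\ref{thm}) so would $\Phi$, a contradiction. Therefore
the map $\gamma\mapsto t$ is invertible. A vertex is determined by its constants
$t_k$, so every vertex equals $V_\gamma$ for a unique $\gamma$.

The diagonal entry just considered is the value on $W_{-1}^k|\emptyset\rangle$ of
the functional $|\la\rangle\mapsto1$. It does not depend on $b$ or $p$. Moreover,
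$F_{\la,\emptyset}$ is polynomial in $b$ and $p$, and so are the coefficients in
s.\ref{free}. The description of the covector $\langle b|V$, and with it
(\ref{4pt}), therefore extends to all external momenta.

It remains to derive (\ref{t1}). It is the matrix element of (\ref{W1}) with
$k=2$ between the highest vectors, in which one substitutes
$G_\emptyset=\gamma_1+\gamma_0\big(P_a(0)+P_b(\k)\big)$ and
\begin{equation}
E_2|\emptyset\rangle=\Big(2W_{-1}+\tfrac23\Delta_aJ_{-1}+\tfrac{3\e}2E_1\Big)|\emptyset\rangle,
\qquad
\langle b|VL_{-1}|a\rangle=(\Delta_a+\Delta-\Delta_b)\,t_0 .
\end{equation}
{\bf All statements of ss.\ref{main} and \ref{blocks} are now proved.}

\section{Summary and conclusion}

{\bf The $U(3)$ AGT relation extends to arbitrary primaries.} The sum over
triples of Young diagrams and the denominators (\ref{N}) are the usual ones, and
the whole change is in the numerator:
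\begin{equation}
\boxed{\ \prod_{s\in\la}P_b(\phi_s+\k)\quad\longrightarrow\quad
\sum_{\text{admissible colourings of }\la}{\rm wt}\ }
\end{equation}
To use the result one needs only the parameters (\ref{par}), the polynomials
(\ref{C}) and the weight (\ref{wt}). The second component of the momentum and the
infinite fusion multiplicity both enter through the boxes of colour $2$. The
blocks are given by (\ref{4pt}), (\ref{comb}) and (\ref{torus}).

Our formulas describe the whole space of blocks allowed by $W_3$ symmetry in
these channels. They do not say which combinations of blocks make up the
correlators of a particular model, such as conformal Toda theory. We have also
not studied the convergence of the series.

Two further questions look natural. If $\rho_k=0$, the Verma module of momentum
$p$ has a null vector at level $k+1$. In this case the vertices with $\gamma_j=0$
for $j>k$ form a $(k+1)$-dimensional space, in which at most $k$ boxes can have
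colour $2$. The dimension agrees with the counting in \cite{BCES}. We expect that
these are exactly the vertices from which the null vector decouples, but have not
proved this for $k>0$. The second question is the extension to $N>3$, where the
free constants of a vertex carry $(N-1)(N-2)/2$ indices instead of one.

\section*{Appendix: Comparison of conventions}

In the notation of \cite{MM}, $Q=\e$, and the vector $(\alpha,\beta)$ corresponds
to the triple
\begin{equation}
a=\frac1{\sqrt3}\big(\alpha-\beta\sqrt3,\ \alpha+\beta\sqrt3,\ -2\alpha\big).
\end{equation}
The spin-three current of \cite{MM} is $-3\sqrt{3\varkappa}$ times ours, with
$\varkappa=32/(22+5c)$. Transposition of a vertex preserves $\Delta$ and changes
the sign of $w$ in (\ref{ward}). Accordingly, the external momenta
$\vec\alpha_1,\vec\alpha_2,\vec\alpha_3,\vec\alpha_4$ of \cite{MM} correspond to
$-p',\,b',\,p,\,-b$ in (\ref{4pt}). For special states the shifts and the $U(1)$
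exponent of that paper are $S(\vec\alpha_1)=\k'$, $S(\vec\alpha_3)=\k$ and
$\nu=-3\k\k'$.

The operator (\ref{D}) is, up to normalization, the integral of motion $I_3$ of
\cite{FL11}. To compare it with \cite{MO,Smi}, take three bosons with
$[\alpha^i_k,\alpha^j_n]=k\delta^{ij}\delta_{k+n,0}$ and $\alpha^i_0=a_i$. Put
$J=\sum_i\alpha^i$ and $h^i=\alpha^i-J/3$. Then
\begin{equation}
L_n=\frac12\sum_i:\!(h^i)^2\!:_n+\,\e n\,(h^3_n-h^1_n)-\e^2\delta_{n,0},
\end{equation}
\begin{equation}
D=\frac16\sum_i:\!(\alpha^i)^3\!:_0+\,\e\sum_{n>0}n
\Big(\frac12\sum_i\alpha^i_{-n}\alpha^i_n+\sum_{i<j}\alpha^i_{-n}\alpha^j_n\Big).
\end{equation}
Up to a constant and a multiple of the level, $D$ is the operator of
multiplication by the first Chern class of the tautological bundle on the
instanton moduli space. The vectors $|\la\rangle$ are the fixed-point classes,
also known as generalized Jack polynomials.

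\end{document}
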